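\documentclass[10pt,reqno,a4paper]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage[hmargin=2.8cm,bmargin=2.8cm,tmargin=3cm]{geometry}

\title{$L^p$-bounded intertwining operators and the shape of a drum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dd}{\,\mathrm{d}}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
Two drums are isospectral exactly when their Laplacians are similar as operators on $L^2$. We show that similarity on $L^p$, for a single $p\in(1,\infty)$ other than $2$, determines each of the following up to congruence among all smooth domains: a domain with connected analytic boundary, a positively curved convex planar domain, and a generic smooth domain in any dimension. The boundary conditions may be of Dirichlet, Neumann or Robin type, and no order-theoretic or isometric property of the intertwining operator is assumed.

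The eigenvalues themselves can be dispensed with: if the map taking the $k$th eigenfunction of such a domain to the $k$th eigenfunction of any other smooth domain is bounded on $L^p$, then the domains are congruent up to scale. We also show that closed analytic manifolds whose Laplacians are similar on $L^p$ have isometric universal covers, which is false for $p=2$, and that in negative curvature they have a common finite cover.
\end{abstract}


\maketitle

\section{Introduction}
\label{sec:intro}

It is still not known whether one can hear the shape of a smooth drum. Gordon, Webb and Wolpert \cite{gordon92} gave a negative answer to the question of Kac \cite{kac66}, but their domains have corners, as do those of \cite{buser94}. No isospectral, non-congruent planar domains with smooth boundary have been found; see \cite[Section~10.6]{connes26} for a recent account. Positive results such as \cite{hezari22,zelditch09} require symmetry or closeness to a disc.

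The problem can be put in terms of operators. Let $A_j$ be a self-adjoint realisation of $-\Delta$ on the domain $\Omega_j$, $j=1,2$. The domains are isospectral if and only if there is a bounded invertible operator $U:L^2(\Omega_1)\to L^2(\Omega_2)$ with
\begin{equation}
\label{eq:intertwining}
	Ue^{-tA_1}=e^{-tA_2}U \qquad\text{for all } t>0 .
\end{equation}
Arendt \cite{arendt02} proved that the domains are congruent if $U$ is an order isomorphism, or an isometric isomorphism of $L^p$-spaces with $p\neq2$. Arendt and Kennedy \cite{arendt20} showed that it is enough for $U$ to preserve disjoint supports. They were guided by the form of $U$ in the planar counterexamples, where it is a finite sum of overlapping local isometries, and they expect that there are no counterexamples with $C^1$ boundary. Each of these hypotheses forbids overlapping, and forces $U$ to be a multiple of the composition with a single isometry.

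We start from a much softer feature of the planar counterexamples. A finite sum of local isometries is bounded on every $L^p$, and in these examples the Laplacians are similar on all $L^p$-spaces at once. So one may ask Kac's question word for word, with the exponent $2$ replaced by $p$. For $1<p<\infty$ this imposes no pointwise structure on $U$, which may be a singular integral operator. Our main result is that the answer nevertheless becomes positive as soon as $p\neq2$. By a \emph{smooth domain} we mean a bounded, connected open set with $C^\infty$ boundary.

\begin{theorem}
\label{thm:summary}
Let $\Omega_1,\Omega_2\subset\R^d$, $d\geq2$, be smooth domains, each with a Dirichlet or Neumann condition, or a Robin condition with a smooth non-negative coefficient. Assume that at least one of the following holds:
\begin{itemize}
\item[(1)] $\partial\Omega_1$ is connected and real analytic;
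\item[(2)] $d=2$, $\Omega_1$ is convex, and the curvature of $\partial\Omega_1$ does not vanish to infinite order at any point;
\item[(3)] $\Omega_1$ is asymmetric in the sense of Definition~\ref{def:asymmetric}, a condition which is open and dense in the $C^\infty$ topology.
\end{itemize}
Let $1<p<\infty$ and $p\neq2$.
\begin{itemize}
\item[(a)] If some bounded invertible operator $U:L^p(\Omega_1)\to L^p(\Omega_2)$ satisfies \eqref{eq:intertwining}, then $\Omega_1$ and $\Omega_2$ are congruent.
\item[(b)] Let $(\psi_k)$ and $(\varphi_k)$ be orthonormal bases of eigenfunctions of $A_1$ and $A_2$, in order of increasing eigenvalue. If there is a constant $C$ such that
\begin{equation}
\label{eq:domination}
	\Big\|\sum_k a_k\varphi_k\Big\|_p\leq C\Big\|\sum_k a_k\psi_k\Big\|_p
\end{equation}
for all finite sequences $(a_k)$, then $\Omega_2$ is congruent to a dilate of $\Omega_1$.
\end{itemize}
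\end{theorem}

Nothing beyond smoothness is asked of $\Omega_2$. In (b) the domains are not assumed to be isospectral; since \eqref{eq:domination} holds for every pair of domains when $p=2$, the restriction on $p$ is sharp there. Applied to isospectral domains, (b) says that in any counterexample to Kac's problem satisfying (1), (2) or (3), the natural unitary operator $\psi_k\mapsto\varphi_k$ must be unbounded on every $L^p$ with $p\neq2$.

The method also applies to manifolds, where the answer for $p=2$ is known to be negative.

\begin{theorem}
\label{thm:summary-manifolds}
Let $M_1,M_2$ be closed, connected, real analytic Riemannian manifolds of dimension $d\geq 2$, and let $1<p<\infty$, $p\neq2$.
\begin{itemize}
\item[(a)] If some bounded invertible operator $U:L^p(M_1)\to L^p(M_2)$ satisfies \eqref{eq:intertwining}, then $M_1$ and $M_2$ have isometric universal covers. If in addition $M_1$ has negative sectional curvature, then they have a common finite Riemannian cover.
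\item[(b)] If \eqref{eq:domination} holds, then the universal covers are isometric up to scale.
\end{itemize}
\end{theorem}

In particular, a simply connected closed analytic manifold is determined among such manifolds by the similarity class of its Laplacian on $L^p$. For $p=2$ this fails even for left-invariant metrics on compact Lie groups, by work of Schueth \cite{schueth01}. In negative curvature, (a) is a partial converse to the theorem of Sunada \cite{sunada85}, whose pairs have a common finite cover and are similar on every $L^p$. For $p=2$, compare the generic converse of Pesce \cite{pesce97} and the commensurability theorem of Reid \cite{reid92} for arithmetic hyperbolic manifolds. We do not settle Kac's problem itself, and we do not know whether conditions (1)--(3) can be omitted from Theorem~\ref{thm:summary}; see Remark~\ref{rem:limits}.

In Section~\ref{sec:notation} we collect the standard facts we need and introduce a class of operators covering both (a) and (b). Section~\ref{sec:lp-bounded} contains the main new step. If $p<2$, then at wavelength $h$ an $L^p$-bounded operator sends a bump to essentially a bounded number of bumps. Since $U$ commutes with the wave equation, dispersion forces a positive proportion of the pairs of bumps to lie at the same distance as their images. This is only possible along graphs of local isometries. Thus the overlapping isometries of the known examples reappear, in the high frequency limit, for every $L^p$-bounded intertwining operator. We lift this statement to phase space in Section~\ref{sec:flow}. In Section~\ref{sec:domains} we show that the isometry cannot change when a billiard trajectory meets a curved boundary, and deduce Theorem~\ref{thm:summary}. Manifolds are treated in Section~\ref{sec:manifolds}.

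The closest earlier results are those of \cite{arendt02,arendt20}, the version for order isomorphisms on manifolds in \cite{arendt12}, and the analysis of the planar examples in \cite{arendt14}. Their lattice methods are not available here. Zelditch \cite{zelditch92} related intertwining operators to geodesic flows under the assumption that they are Fourier integral operators. That boundedness on $L^p$, $p\neq2$, detects concentration and leads to rigidity is an old theme; see Dor \cite{dor75}, Seeger, Sogge and Stein \cite{seeger91}, and Lebedev and Olevskii \cite{lebedev94}. Splitting a function by size and applying a dispersive bound to its large part is familiar from refined Strichartz estimates, and the measures of Section~\ref{sec:flow} are a two-sided form of the defect measures of G\'erard and Tartar \cite{gerard91}.

\section{Notation and Definitions}
\label{sec:notation}

Throughout, $d\geq2$, and $M$ is either the closure of a smooth domain $\Omega\subset\R^d$ or a closed, connected, smooth Riemannian manifold of dimension $d$. We write $M^\circ$ for its interior, $|M|$ for its volume and $\rho$ for the Euclidean or Riemannian distance. The operator $A\geq0$ is $-\Delta$ on $L^2(M)$; in the first case it carries the Dirichlet condition or the condition $\partial_\nu u+\beta u=0$ with $0\leq\beta\in C^\infty(\partial\Omega)$. We put $\Lambda=\sqrt A$ and call its eigenvalues \emph{frequencies}. The linear span $\E$ of the eigenfunctions is dense in $L^r(M)$ for $1<r<\infty$. Indeed, if $g\in L^{r'}$ annihilates $\E$, then $e^{-tA}g\in L^2$ vanishes for all $t>0$, and so $g=0$. When two spaces $M_1,M_2$ are in play, all these objects carry an index.

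We identify the unit tangent and cotangent bundles $SM^\circ$, and write $L$ for Liouville measure and $\Phi_t$ for the billiard (or geodesic) flow. Let $R^t$ be the set of $v\in SM^\circ$ whose trajectory between times $0$ and $t$ ends in $M^\circ$ and has only finitely many reflections, all transversal. This set is open and of full measure, and $\Phi_t:R^t\to R^{-t}$ is a diffeomorphism preserving $L$. Almost every trajectory is \emph{regular}: it is defined for all times, and its reflections are transversal and do not accumulate. The trajectories with a reflection in a Borel set $F\subset\partial\Omega$ form a null set if and only if $F$ has surface measure zero. For these facts see \cite[Chapter~6]{cornfeld82} and \cite{zelditch96}.

Let $\Psi(M)$ be the algebra of classical pseudodifferential operators of order $0$ whose kernels have compact support in $M^\circ\times M^\circ$. Their principal symbols $\sigma(Q)$ fill out $C_c^\infty(SM^\circ)$, and the distance from $Q$ to the compact operators on $L^2$ is $\sup|\sigma(Q)|$. We will use the following known results.

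\begin{proposition}
\label{prop:standard}
Let $\chi\in C_c^\infty(0,\infty)$. The constants below do not depend on $h\in(0,1]$.
\begin{itemize}
\item[(a)] For $1<r\leq2$ and $x\in M$,
\begin{displaymath}
	\|\chi(h\Lambda)(\cdot,x)\|_r\leq Ch^{d/r-d},\qquad \|\chi(h\Lambda)\|_{L^r\to L^2}\leq Ch^{d/2-d/r}.
\end{displaymath}
\item[(b)] If $Z\subset M^\circ$ is compact and $\delta>0$ is small enough, then for $x\in Z$, $x'\in M$ and $\delta\leq t\leq2\delta$,
\begin{displaymath}
	\big|[\cos(t\Lambda)\chi(h\Lambda)](x,x')\big|\leq C_\delta\, h^{-(d+1)/2}\big(1+|t-\rho(x,x')|/h\big)^{-3}.
\end{displaymath}
\item[(c)] The number of frequencies not exceeding $\lambda$ is $c_d|M|\lambda^d+O(\lambda^{d-1})$, where $c_d>0$ depends only on $d$.
\item[(d)] If $0\neq\chi\geq0$, there is $c>0$ such that $h^d\tr(Q\chi(h\Lambda))\to c\int\sigma(Q)\dd L$ as $h\to0$, for all $Q\in\Psi(M)$.
\item[(e)] If $f\in L^2(M)$ and $v\in R^t$ is not in the wave front set of $f$, then $\Phi_tv$ is not in the wave front set of $e^{-it\Lambda}f$.
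\end{itemize}
\end{proposition}

For (a), write $\chi(h\Lambda)=\tilde\chi(h\Lambda)e^{-h^2A}$ with $\tilde\chi(s)=\chi(s)e^{s^2}$. The heat kernel has Gaussian upper bounds \cite{ouhabaz05}, and therefore $\tilde\chi(h\Lambda)$ is uniformly bounded on $L^r$ \cite[Theorem~3.1]{duong02}. Statements (b) and (d) follow from the Hadamard parametrix \cite{sogge14}; by finite propagation speed the boundary contributes only $O(h^\infty)$ to them. Statement (c) is the sharp Weyl law \cite[Section~1.2]{safarov97}, and (e) is the theorem on transversal reflection of singularities \cite{melrose78,taylor75}.

We now introduce the operators with which we will work.

\begin{definition}
\label{def:admissible}
A linear bijection $U:\E_1\to\E_2$ has \emph{shift at most $b$} if both $U$ and $U^{-1}$ map every eigenfunction of frequency $\lambda$ to a combination of eigenfunctions with frequencies in $[\lambda-b,\lambda+b]$. We call $U$ \emph{$p$-admissible} if it has shift at most $b$ for some $b\geq0$, if it is bounded for the $L^p$-norms, and if $U^{-1}$ is bounded either for the $L^p$-norms or for the $L^2$-norms.
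\end{definition}

Shift $0$ means precisely that $UA_1=A_2U$.

\begin{proposition}
\label{prop:admissible}
Let $1<p<\infty$.
\begin{itemize}
\item[(a)] A bounded invertible operator $U:L^p(M_1)\to L^p(M_2)$ satisfying \eqref{eq:intertwining} restricts to a $p$-admissible operator with shift $0$.
\item[(b)] If $|M_1|=|M_2|$ and \eqref{eq:domination} holds, then $U\psi_k=\varphi_k$ defines a $p$-admissible operator.
\item[(c)] If $U$ is $p$-admissible, then $|M_1|=|M_2|$, and $U^*:\E_2\to\E_1$ is $p'$-admissible with the same shift.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Since $e^{-tA_j}$ maps $L^p$ into $L^\infty$, its eigenfunctions in $L^p$ and in $L^2$ are the same. They are exchanged by $U$ and $U^{-1}$.

(b) By Proposition~\ref{prop:standard}(c), the $k$th frequency of $M_j$ is $(k/(c_d|M_j|))^{1/d}+O(1)$. So $U$ has bounded shift, and $U^{-1}$ is isometric for the $L^2$-norms.

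(c) If $N_j$ is the counting function of the frequencies, then $N_1(\lambda)\leq N_2(\lambda+b)$ and $N_2(\lambda)\leq N_1(\lambda+b)$, whence $|M_1|=|M_2|$. With respect to orthonormal eigenbases, the matrices of $U$ and $U^{-1}$ have finitely many non-zero entries in each row and column. Thus $U^*$ is well defined, has inverse $(U^{-1})^*$ and has the same shift. The norm bounds follow by duality, since $\E_j$ is dense in $L^r$.
\end{proof}

\section{$L^p$-bounded operators and local isometries}
\label{sec:lp-bounded}

In this section and the next, $U$ is $p$-admissible with shift at most $b$, and $1<p<2$. Fix $0\neq\chi\in C_c^\infty(0,\infty)$ with $\chi\geq0$, and $\chi_1\in C_c^\infty(0,\infty)$ with $0\leq\chi_1\leq1$ and $\chi_1=1$ near $\supp\chi$. We study the finite rank operators
\begin{displaymath}
	u_h:=h^{d/2}\,U\chi(h\Lambda_1),\qquad \ell_h:=h^{d/2}\,U^{-1}\chi_1(h\Lambda_2)
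\end{displaymath}
as $h\to0$. For small $h$,
\begin{equation}
\label{eq:localised}
	u_h=\chi_1(h\Lambda_2)\,u_h\,\chi_1(h\Lambda_1).
\end{equation}
We identify a Hilbert--Schmidt operator $K:L^2(M_1)\to L^2(M_2)$ with its kernel, $Kf(y)=\int K(x,y)f(x)\dd x$, and write $z=(x,y)$ for points of $M_1\times M_2$. By the \emph{entries} of $K$ we mean its matrix entries with respect to orthonormal eigenbases. Each entry belongs to a frequency $\lambda$ of $M_1$ and a frequency $\kappa$ of $M_2$, and those of $u_h$ vanish unless $|\kappa-\lambda|\leq b$.

The function $u_h(x,\cdot)$ is the image of $h^{d/2}\chi(h\Lambda_1)(\cdot,x)$ under $U$. By the first bound in Proposition~\ref{prop:standard}(a), its $L^p$-norm is at most $Ch^{d/p-d/2}$. The second bound and \eqref{eq:localised} then control its $L^2$-norm. Thus
\begin{equation}
\label{eq:columns}
	\int_{M_2}|u_h(x,y)|^p\dd y\leq Ch^{d(2-p)/2},\qquad \int_{M_2}|u_h(x,y)|^2\dd y\leq C\qquad\text{for all } x\in M_1 .
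\end{equation}
The same argument applies with $\chi_1$ in place of $\chi$, and to $U^{-1}$ with the exponent $p$ or $2$. It gives
\begin{equation}
\label{eq:inverse-columns}
	\|h^{d/2}U\chi_1(h\Lambda_1)\|_{\HS}\leq C,\qquad \int_{M_1}|\ell_h(y,x)|^2\dd x\leq C\quad\text{for all } y\in M_2 .
\end{equation}

We pass to a sequence $h\to0$ along which the measures $\nu_h:=|u_h|^2\dd x\dd y$ converge weakly to a measure $\nu$ on the compact space $M_1\times M_2$. By \eqref{eq:columns}, \emph{the projection of $\nu$ to $M_1$ is absolutely continuous}. For $z=(x,y)$ and $\delta>0$ put
\begin{displaymath}
	N_z^\delta:=\{(x',y'):\ \delta\leq\rho_1(x,x')=\rho_2(y,y')\leq2\delta\}.
\end{displaymath}
Our first lemma says that $\nu$ gives positive mass to these hypersurfaces. The second shows that this confines $\nu$ to graphs of isometries.

\begin{lemma}
\label{lem:dispersion}
Let $S\subset M_1^\circ\times M_2^\circ$ be compact with $\nu(S)>0$. Then $\int_S\nu(N_z^\delta)\dd\nu(z)>0$ for all sufficiently small $\delta$.
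\end{lemma}

\begin{proof}
1. Put $C_j(t)=\cos(t\Lambda_j)\chi_1(h\Lambda_j)$, and define an operator on $L^2(M_1\times M_2)$ by
\begin{displaymath}
	P_hK:=\frac2\delta\int_\delta^{2\delta}C_2(t)\,K\,C_1(t)\dd t .
\end{displaymath}
Clearly $\|P_h\|\leq2$. Each non-zero entry of $u_h$ is multiplied by
\begin{displaymath}
	\frac1\delta\int_\delta^{2\delta}\big(\cos t(\kappa-\lambda)+\cos t(\kappa+\lambda)\big)\dd t ,
\end{displaymath}
where $|\kappa-\lambda|\leq b$ and $\kappa+\lambda\geq c/h$. Hence
\begin{equation}
\label{eq:reproducing}
	\|P_hu_h-u_h\|_2\leq C(b\delta+h/\delta).
\end{equation}

2. Choose compact sets $Z_j\subset M_j^\circ$ such that $Z:=Z_1\times Z_2$ is a neighbourhood of $S$, and let
\begin{displaymath}
	D(z,z'):=\min_{\delta\leq t\leq2\delta}\big(|t-\rho_1(x,x')|+|t-\rho_2(y,y')|\big).
\end{displaymath}
This function is continuous, and vanishes exactly when $z'\in N_z^\delta$. The kernel of $P_h$ is the average over $t$ of $2C_1(t)(x,x')C_2(t)(y,y')$. We insert the bound of Proposition~\ref{prop:standard}(b) for both factors and use $(1+s)(1+s')\geq1+s+s'$ for $s,s'\geq0$. The integration in $t$ gains a factor $h$, so
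\begin{equation}
\label{eq:kernel}
	|P_h(z,z')|\leq C_\delta\,h^{-d}\big(1+D(z,z')/h\big)^{-1}\qquad\text{for } z\in Z,\ z'\in M_1\times M_2 .
\end{equation}

3. Let $\varepsilon>0$, and let $v_h$ be equal to $u_h$ where $|u_h|>\varepsilon h^{-d/2}$ and to $0$ elsewhere. By \eqref{eq:columns} and $p<2$,
\begin{equation}
\label{eq:splitting}
	\|u_h-v_h\|_2^2\leq(\varepsilon h^{-d/2})^{2-p}\|u_h\|_p^p\leq C\varepsilon^{2-p},\qquad |v_h|\leq\varepsilon^{-1}h^{d/2}|u_h|^2 .
\end{equation}
Let $0\leq\theta\leq1$ be continuous and supported in $Z$. From \eqref{eq:reproducing} and the first part of \eqref{eq:splitting},
\begin{displaymath}
	\int\theta\dd\nu_h=\langle u_h,\theta u_h\rangle\leq|\langle P_hv_h,\theta v_h\rangle|+C\big(\varepsilon^{1-p/2}+b\delta+h/\delta\big),
\end{displaymath}
with $C$ independent of $\varepsilon$, $\delta$ and $\theta$. From \eqref{eq:kernel} and the second part of \eqref{eq:splitting}, whenever $h\leq r$,
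\begin{displaymath}
	|\langle P_hv_h,\theta v_h\rangle|\leq C_\delta\,\varepsilon^{-2}\iint\theta(z)\big(1+D(z,z')/r\big)^{-1}\dd\nu_h(z)\dd\nu_h(z') .
\end{displaymath}
Now let $h\to0$, then $r\to0$, and finally let $\theta$ decrease to the indicator function of $S$. We obtain
\begin{displaymath}
	\nu(S)\leq C\big(\varepsilon^{1-p/2}+b\delta\big)+C_\delta\,\varepsilon^{-2}\int_S\nu(N_z^\delta)\dd\nu(z).
\end{displaymath}
For small $\varepsilon$ and $\delta$, the first term on the right is less than $\nu(S)$.
\end{proof}

We will repeatedly use a consequence of Lebesgue's density theorem: \emph{a smooth function vanishes to infinite order at almost every point of its zero set}.

\begin{lemma}
\label{lem:graphs}
There are at most countably many open balls $B_n\subset M_1^\circ$ and diffeomorphisms $\tau_n$ of $B_n$ onto open subsets of $M_2^\circ$ such that the restriction of $\nu$ to $M_1^\circ\times M_2^\circ$ is carried by
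\begin{displaymath}
	\bigcup_n\{(x,\tau_nx):x\in X_n\},\qquad X_n:=\{x\in B_n:\ \mathrm{d}\tau_n(x)\text{ is a linear isometry}\}.
\end{displaymath}
If both metrics are real analytic, in particular for Euclidean domains, we may take $X_n=B_n$.
\end{lemma}

\begin{proof}
1. We first show that countably many graphs of diffeomorphisms carry $\nu$ on $M_1^\circ\times M_2^\circ$. By exhaustion, it suffices to show that every compact set $S$ there with $\nu(S)>0$ meets one such graph in positive measure. Take $\delta$ as in Lemma~\ref{lem:dispersion}, with $4\delta$ smaller than the injectivity radii and than the distances from the projections of $S$ to the boundaries. Then $\int_S\nu(N_z^\delta)^d\dd\nu(z)>0$. In other words, the tuples $(z,z_1,\dots,z_d)$ with $z\in S$ and all $z_i=(x_i,y_i)\in N_z^\delta$ have positive measure for the $(d+1)$-fold product of $\nu$.

The projection of this product measure to $(x,x_1,\dots,x_d)$ is absolutely continuous. So for almost all of these tuples the unit vectors $\nabla_x\rho_1(x,x_i)$ are linearly independent. By Fubini's theorem we can fix $z_1,\dots,z_d$ such that the maps
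\begin{displaymath}
	F_1(x):=\big(\rho_1(x,x_i)\big)_{i=1}^d,\qquad F_2(y):=\big(\rho_2(y,y_i)\big)_{i=1}^d
\end{displaymath}
have the following property. For all $(x,y)$ in a set $S'\subset S$ of positive measure, they are smooth near $x$ and $y$, $F_1(x)=F_2(y)$, and $\mathrm{d}F_1(x)$ is invertible.

By Sard's theorem the critical values of $F_2$ form a null set, and hence so do the regular points of $F_1$ which are mapped to them. After removing a $\nu$-null set from $S'$, we may therefore assume that $\mathrm{d}F_2(y)$ is invertible too. Near each point of $S'$, the set $\{F_1(x)=F_2(y)\}$ is then the graph of a diffeomorphism $F_2^{-1}\circ F_1$. Countably many of these graphs cover $S'$, and one of them meets $S'$ in positive measure. They are analytic if the metrics are.

2. Let $\tau_n$ be the diffeomorphisms so obtained. Suppose that the graph of $\tau_n$ over $B_n\setminus X_n$ contains a compact set $S$ with $\nu(S)>0$. By Lemma~\ref{lem:dispersion} and Step 1, there are $\delta$ and $m$ such that
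\begin{displaymath}
	\delta\leq\rho_1(x,x')=\rho_2(\tau_nx,\tau_mx')\leq2\delta
\end{displaymath}
on a set of pairs $(x,x')\in(B_n\setminus X_n)\times B_m$ of positive Lebesgue measure. At almost every such pair the two distances have the same gradient in $x$. Gradients of distance functions are unit vectors. Hence, for some $x\in B_n\setminus X_n$, the inverse transpose of $\mathrm{d}\tau_n(x)$ preserves the length of a set of unit vectors of positive measure. A quadratic form which vanishes on such a set is zero. So $\mathrm{d}\tau_n(x)$ is an isometry, a contradiction.

3. Discard those $n$ for which the graph of $\tau_n$ is $\nu$-null. Each remaining $X_n$ has positive Lebesgue measure. In the analytic case it is the zero set of an analytic tensor field on $B_n$, and so $X_n=B_n$.
\end{proof}

The following examples show that more than one isometry may be needed, and that $U$ need not be a sum of isometries at all.

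\begin{example}
\label{ex:examples}
(a) For the polygons of \cite{buser94} considered in \cite{arendt14}, both $L^p(\Omega_1)$ and $L^p(\Omega_2)$ are identified with $L^p(T)^7$ for a triangle $T$, and $U$ acts by an invertible $7\times7$ matrix. The Laplacians are thus similar on every $L^p$, so some regularity of the boundary is needed in Theorem~\ref{thm:summary}(a). The same holds for Sunada's pairs of manifolds, which include non-isometric hyperbolic surfaces. The common cover in Theorem~\ref{thm:summary-manifolds}(a) therefore cannot be replaced by an isometry.

(b) On the unit disc, let $U$ multiply the $k$th angular Fourier coefficient by $1$ for $k\geq0$ and by $-1$ for $k<0$. Then $U=U^{-1}$ commutes with the Dirichlet Laplacian. By the theorem of M.~Riesz it is bounded on $L^p$ for $1<p<\infty$, but its kernel is not a measure.
\end{example}

\section{$L^p$-bounded operators and the billiard flow}
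\label{sec:flow}

We next record directions as well as positions. Let $Y:=SM_1^\circ\times SM_2^\circ$, with projections $\pi_1,\pi_2$, and let $\Phi_t$ act on both factors simultaneously. Put
\begin{displaymath}
	u_h(t):=e^{-it\Lambda_2}\,u_h\,e^{it\Lambda_1}.
\end{displaymath}
If $b=0$, then $u_h(t)=u_h$. In general $u_h(t)$ is only band-limited in $t$, but this will be enough.

\begin{lemma}
\label{lem:measures}
After passing to a subsequence, there are finite measures $\mu_t$ on $Y$, $t\in\R$, such that
\begin{equation}
\label{eq:defect}
	\lim_{h\to0}\big\langle Q_2u_h(t)Q_1,u_h(t)\big\rangle_{\HS}=\int_Y\sigma(Q_1)(v)\,\sigma(Q_2)(w)\dd\mu_t(v,w)
\end{equation}
for all $Q_j\in\Psi(M_j)$. With $\mu:=\mu_0$, they have the following properties.
\begin{itemize}
\item[(a)] The projection of $\mu$ to $M_1^\circ\times M_2^\circ$ is the restriction of $\nu$.
\item[(b)] For each Borel set $E\subset Y$, the function $t\mapsto\mu_t(E)$ is real analytic. It is constant if $b=0$.
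\item[(c)] $\mu_t(\Phi_tE)=\mu(E)$ for each Borel set $E\subset R_1^t\times R_2^t$.
\item[(d)] $L_j$ is absolutely continuous with respect to $(\pi_j)_*\mu$, for $j=1,2$.
\end{itemize}
\end{lemma}

\begin{proof}
1. Since $\chi_1(h\Lambda_j)\to0$ strongly, \eqref{eq:localised} shows that
\begin{equation}
\label{eq:compact}
	\|Ku_h(t)\|_{\HS}\to0,\quad\|u_h(t)K'\|_{\HS}\to0\qquad\text{for all compact operators } K,K'.
\end{equation}
Let $\B$ be the space of bounded functions on $\R$ which extend to entire functions of exponential type at most $2b$. Every uniformly bounded sequence in $\B$ has a subsequence converging locally uniformly to an element of $\B$. In particular, $\B$ is closed under bounded pointwise limits.

The inner product in \eqref{eq:defect} is a trigonometric polynomial in $t$ with frequencies in $[-2b,2b]$, bounded uniformly in $h$ and $t$. By \eqref{eq:compact}, its upper limit in modulus is at most $C\sup|\sigma(Q_1)|\sup|\sigma(Q_2)|$. A diagonal argument gives a subsequence along which the limit exists for all $Q_1$, $Q_2$ and $t$. It belongs to $\B$, and for fixed $t$ it is a bounded bilinear form in the two symbols.

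For $Q_1=V_1V_1^*$ and $Q_2=V_2^*V_2$ the inner product equals $\|V_2u_h(t)V_1\|_{\HS}^2$. So the form is non-negative on pairs of non-negative functions. Such a form is given by a measure $\mu_t$ on the product \cite[Theorem~2.1.10]{berg84}, and the mass of $\mu_t$ is bounded uniformly in $t$.

Taking multiplication operators gives (a). The bounded Borel functions $F$ for which $t\mapsto\int F\dd\mu_t$ lies in $\B$ form a vector space which contains all products of symbols and is closed under bounded pointwise limits. It therefore contains all bounded Borel functions. This proves (b).

2. Let $E_j\subset R_j^t$ be compact, and let $O_j\subset R_j^t$ be an open neighbourhood of $E_j$. Choose $Q_j\in\Psi(M_j)$ with symbol supported in $O_j$, and microlocally equal to the identity on a smaller open neighbourhood $O_j'$ of $E_j$. Choose $Q_j'\in\Psi(M_j)$ with microsupport in $\Phi_tO_j'$ and with symbol equal to $1$ on $\Phi_tE_j$. All four symbols may be taken with values in $[0,1]$.

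By Proposition~\ref{prop:standard}(e), $Q_j'e^{-it\Lambda_j}(1-Q_j)$ maps $L^2$ to smooth functions supported in a fixed compact subset of $M_j^\circ$. By the closed graph theorem and Rellich's theorem it is compact. Using \eqref{eq:compact}, and that $Q_j'$ has essential norm at most $1$, we get
\begin{align*}
	\|Q_2'u_h(t)Q_1'^*\|_{\HS}&=\|Q_2'e^{-it\Lambda_2}(Q_2u_hQ_1^*)e^{it\Lambda_1}Q_1'^*\|_{\HS}+o(1)\\
	&\leq\|Q_2u_hQ_1^*\|_{\HS}+o(1).
\end{align*}
Thus $\mu_t(\Phi_t(E_1\times E_2))\leq\mu(O_1\times O_2)$, and we may let $O_j$ shrink to $E_j$. The opposite inequality follows in the same way, starting from $u_h(t)$ and reversing time. Compact rectangles determine a finite measure, so (c) holds.

3. By \eqref{eq:localised}, $\ell_hu_h=h^d\chi(h\Lambda_1)$. Let $Q\in\Psi(M_1)$ and $\theta\in C_c^\infty(M_2^\circ)$ with $0\leq\theta\leq1$. Then
\begin{displaymath}
	\big|h^d\tr(\chi(h\Lambda_1)Q)\big|\leq\|\ell_h\|_{\HS}\|\theta u_hQ\|_{\HS}+\|\ell_h(1-\theta)\|_{\HS}\|u_hQ\|_{\HS}.
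\end{displaymath}
By \eqref{eq:inverse-columns}, $\|\ell_h\|_{\HS}\leq C$ and $\|\ell_h(1-\theta)\|_{\HS}\leq C\|1-\theta\|_2$. Let $h\to0$, using Proposition~\ref{prop:standard}(d), and then let $\theta$ increase to $1$. For $j=1$ this gives
\begin{equation}
\label{eq:lower}
	\Big|\int a\dd L_j\Big|^2\leq C\int|a|^2\dd(\pi_j)_*\mu\qquad\text{for all } a\in C_c^\infty(SM_j^\circ).
\end{equation}

For $j=2$, put $r_h:=u_h-h^{d/2}\chi(h\Lambda_2)U$. For small $h$, its entries are those of $h^{d/2}U\chi_1(h\Lambda_1)$ multiplied by $\chi(h\lambda)-\chi(h\kappa)=O(h)$. So $\|r_h\|_{\HS}=O(h)$ by \eqref{eq:inverse-columns}. Since $u_h\ell_h=h^d\chi(h\Lambda_2)+r_h\ell_h$, we obtain, for $Q\in\Psi(M_2)$ and a cut-off $\theta$ on $M_1^\circ$,
\begin{displaymath}
	\big|h^d\tr(Q\chi(h\Lambda_2))\big|\leq C\|Qu_h\theta\|_{\HS}+C\|Q\|\,\|u_h(1-\theta)\|_{\HS}+O(h).
\end{displaymath}
By \eqref{eq:columns}, $\|u_h(1-\theta)\|_{\HS}\leq C\|1-\theta\|_2$, and \eqref{eq:lower} follows as before.

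Finally, approximating indicator functions in $L^2(L_j+(\pi_j)_*\mu)$, we deduce from \eqref{eq:lower} that $L_j(E)^2\leq C\mu(\pi_j^{-1}E)$ for all Borel sets $E$. This proves (d).
\end{proof}

Choose an $L_1$-null Borel set $E_0$ carrying the singular part of $(\pi_1)_*\mu$, and let $\mu'$ be the restriction of $\mu$ to the complement of $\pi_1^{-1}E_0$. With $\tau_n$ and $X_n$ as in Lemma~\ref{lem:graphs}, put
\begin{displaymath}
	G_n:=\{(v,\mathrm{d}\tau_nv):\ v\in SM_1^\circ\text{ has its base point in } X_n\}\subset Y .
\end{displaymath}

\begin{theorem}
\label{thm:structure}
The measure $\mu$ is carried by $\bigcup_nG_n$. For $j=1,2$, the measure $(\pi_j)_*\mu'$ has the same null sets as $L_j$. If $b=0$, then $\mu'$ is invariant under $\Phi_t$.
\end{theorem}

\begin{proof}
1. Let $E$ be a compact set of pairs $(v,w)$ whose base points lie on the graph of $\tau_n$, but for which $w\neq\mathrm{d}\tau_nv$. At such a pair the flow is not tangent to the graph. Hence each orbit meets $E$ only at isolated times. For small $t_0$, Lemma~\ref{lem:measures}(c) and Fubini's theorem give
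\begin{displaymath}
	\int_0^{t_0}\mu_t(E)\dd t=\int_0^{t_0}\mu(\Phi_{-t}E)\dd t=0 .
\end{displaymath}
By Lemma~\ref{lem:measures}(b), $\mu(E)=0$. The first assertion now follows from Lemmas~\ref{lem:graphs} and~\ref{lem:measures}(a).

2. The maps $v\mapsto\mathrm{d}\tau_nv/|\mathrm{d}\tau_nv|$ are diffeomorphisms, so they and their inverses preserve null sets. Consequently both marginals of $\mu'$ are absolutely continuous, and both marginals of $\mu-\mu'$ are singular. Together with Lemma~\ref{lem:measures}(d), this gives the second assertion.

3. If $b=0$, then $\mu_t=\mu$. As $\mu'$ is carried by $R_1^t\times R_2^t$, Lemma~\ref{lem:measures}(c) shows that $(\Phi_t)_*\mu'\leq\mu$. The first marginal of $(\Phi_t)_*\mu'$ is absolutely continuous, so in fact $(\Phi_t)_*\mu'\leq\mu'$. The two measures have the same mass and hence agree.
\end{proof}

\section{$L^p$-bounded operators intertwining Laplacians on domains}
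\label{sec:domains}

In this section $\Omega_1,\Omega_2\subset\R^d$ are smooth domains, and we assume that there is a $p$-admissible operator $U:\E_1\to\E_2$ for some $p\in(1,\infty)$ with $p\neq2$.

\begin{lemma}
\label{lem:pairs}
There are a countable set $\T$ of isometries of $\R^d$ and a finite measure $\mu'$ on $Y$, whose marginals have the same null sets as $L_1$ and $L_2$, with the following property. For $\mu'$-almost every $(v,w)$, the trajectories $\gamma_1$ of $v$ and $\gamma_2$ of $w$ are regular, and on each time interval in which neither is reflected we have $\gamma_2=\tau\circ\gamma_1$ for some $\tau\in\T$.
\end{lemma}

\begin{proof}
The statement is symmetric in $\Omega_1$ and $\Omega_2$. By Proposition~\ref{prop:admissible}(c) we may thus assume that $p<2$. Each $\tau_n$ of Lemma~\ref{lem:graphs} is a local isometry, and so extends to an isometry of $\R^d$. Let $\T$ be the set of these extensions, and let $G$ be the set of all pairs $(v,\mathrm{d}\tau\,v)\in Y$ with $\tau\in\T$. By Theorem~\ref{thm:structure}, $G$ carries $\mu$.

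Let $E\subset Y\setminus G$ be compact. Motion along straight lines preserves $G$, so $\Phi_{-t}E$ is disjoint from $G$ for small $|t|$. Hence $\mu_t(E)=\mu(\Phi_{-t}E)=0$ for small $|t|$, and then for all $t$ by Lemma~\ref{lem:measures}(b). Thus $G$ carries every $\mu_t$.

By Lemma~\ref{lem:measures}(c) and Fubini's theorem, $\mu'$-almost every $(v,w)$ satisfies $\Phi_t(v,w)\in G$ for almost every $t$. On an interval without reflections, a single such $t$ determines both trajectories.
\end{proof}

So the isometry relating two trajectories can only change at a reflection. In the polygonal counterexamples it does change, and we now show that this needs a flat mirror. Call $x\in\partial\Omega$ \emph{infinitely flat} if $\partial\Omega$ has contact of infinite order with its tangent plane at $x$. The infinitely flat points form a closed set. By the remark before Lemma~\ref{lem:graphs}, two smooth hypersurfaces have contact of infinite order at almost every point of their intersection. In particular, almost every point of $\partial\Omega$ lying in a given hyperplane is infinitely flat.

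\begin{theorem}
\label{thm:billiards}
Suppose that $\partial\Omega_1$ has no infinitely flat point.
\begin{itemize}
\item[(a)] At each of its points, $\partial\Omega_2$ has contact of infinite order with a congruent copy of $\partial\Omega_1$.
\item[(b)] For almost every billiard trajectory $\gamma$ in $\Omega_1$ there is $\tau\in\T$ such that $\tau\circ\gamma$ is a billiard trajectory in $\Omega_2$. For almost every billiard trajectory $\gamma$ in $\Omega_2$ there is $\tau\in\T$ such that $\tau^{-1}\circ\gamma$ is a billiard trajectory in $\Omega_1$.
\end{itemize}
\end{theorem}

\begin{proof}
1. Let $H_1$ be the union of the fixed point sets of $\tau^{-1}\tau'$, and $H_2$ that of $\tau'\tau^{-1}$, over all $\tau\neq\tau'$ in $\T$. Each $H_j$ lies in countably many hyperplanes. Hence the points of $H_j\cap\partial\Omega_j$ which are not infinitely flat form a null set. For $\mu'$-almost every pair $(\gamma_1,\gamma_2)$, neither trajectory is reflected at such a point.

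Take such a pair. Suppose that $\gamma_j$ is reflected at time $t_0$, at a point which is not infinitely flat. Let $\tau$ and $\tau'$ be the isometries of Lemma~\ref{lem:pairs} just before and just after $t_0$. By continuity, $\tau\gamma_1(t_0)=\gamma_2(t_0)=\tau'\gamma_1(t_0)$. Since $\gamma_j(t_0)\notin H_j$, this forces $\tau=\tau'$. Thus $\gamma_2=\tau\circ\gamma_1$ near $t_0$, and both trajectories are reflected at $t_0$.

2. Let $O$ be the open set of points of $\partial\Omega_2$ which are not infinitely flat. Let $J$ be the set of points at which $\partial\Omega_2$ has contact of infinite order with a congruent copy of $\partial\Omega_1$. By Step 1, almost every point of $O$ lies on $\tau\partial\Omega_1$ for some $\tau\in\T$. As $\T$ is countable, almost every point of $O$ lies in $J$.

The isometries $\tau$ for which $\tau\partial\Omega_1$ meets $\partial\Omega_2$ form a compact set, so $J$ is closed. Hence $\overline O\subset J$. By hypothesis $J\subset O$, so $O=J$ is open and closed in $\partial\Omega_2$. On each component of $\partial\Omega_2$, a point farthest from the origin belongs to $O$. Therefore $O=J=\partial\Omega_2$, which proves (a).

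3. Neither boundary has an infinitely flat point, so Step 1 applies to every reflection. Thus $\gamma_2=\tau\circ\gamma_1$ for all times with a single $\tau$. By the property of the marginals of $\mu'$, (b) follows.
\end{proof}

At a reflection the velocity jumps by a positive multiple of the inner normal. So in (b), the isometry $\tau$ matches the inner normals at all reflection points. We next specify the generic condition in Theorem~\ref{thm:summary}.

\begin{definition}
\label{def:asymmetric}
Let $H$ be the mean curvature of $\partial\Omega$ with respect to the inner normal, and let $\Delta_\partial$ be the Laplace--Beltrami operator of $\partial\Omega$. We call $\Omega$ \emph{asymmetric} if
\begin{displaymath}
	I:=(H,\Delta_\partial H,\dots,\Delta_\partial^{2d-2}H):\partial\Omega\to\R^{2d-1}
\end{displaymath}
is an embedding and $I(\partial\Omega)$ is disjoint from $-I(\partial\Omega)$.
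\end{definition}

\begin{lemma}
\label{lem:generic}
The asymmetric domains are open and dense among smooth domains in the $C^\infty$ topology.
\end{lemma}

\begin{proof}
Openness is clear, as $\partial\Omega$ is compact. For density put $n=d-1$ and $m=2n+1$, and describe nearby boundaries as normal graphs of small functions $f\in C^\infty(\partial\Omega)$.

In local coordinates the $k$th component $I_k$ of $I$ depends on the derivatives of $f$ up to order $2k$. Those of top order enter through a non-zero multiple of $(g^{ab}\partial_a\partial_b)^kf$, where $g$ is the induced metric. Similarly, $\partial_iI_k$ has order $2k+1$, with top order part a non-zero multiple of $\partial_i(g^{ab}\partial_a\partial_b)^kf$. By this triangular structure, $(I,\mathrm{d}I)$ is a submersion on the space of $(2m+1)$-jets.

The conditions $I(x)=\pm I(x')$ on pairs $x\neq x'$ therefore have codimension $m>2n$. The conditions $I(x)=0$ and $\operatorname{rank}\mathrm{d}I(x)<n$ have codimension at least $m-n+1>n$. By the multijet transversality theorem \cite[Theorem~II.4.13]{golubitsky73}, none of them occurs for a dense set of $f$.
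\end{proof}

\begin{theorem}
\label{thm:congruent}
If $\Omega_1$ satisfies one of the conditions (1), (2), (3) of Theorem~\ref{thm:summary}, then $\Omega_1$ and $\Omega_2$ are congruent.
\end{theorem}

\begin{proof}
In each case $\partial\Omega_1$ has no infinitely flat point. In case (1) the boundary would otherwise lie in a hyperplane, and in case (3) the map $I$ would vanish at such a point. So Theorem~\ref{thm:billiards} applies.

It suffices to find an isometry $\tau$ such that one of the sets $\tau\partial\Omega_1$ and $\partial\Omega_2$ contains the other, and the inner normals agree at some common point. Indeed, suppose for instance that $\tau\partial\Omega_1\subset\partial\Omega_2$. The connected set $\Omega_2$ then meets $\tau\Omega_1$ but not its boundary, so $\Omega_2\subset\tau\Omega_1$. The volumes are equal by Proposition~\ref{prop:admissible}(c) and the boundaries are smooth, so $\Omega_2=\tau\Omega_1$. The other inclusion is treated in the same way.

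(1) Write $\partial\Omega_2$ locally as the graph of a function $f$ with $|\nabla f|\leq1$. By Theorem~\ref{thm:billiards}(a), at each point $f$ has the Taylor series of a function whose graph is a piece of a congruent copy of $\partial\Omega_1$. Since $\partial\Omega_1$ is compact and analytic and the orthogonal group is compact, there is a single constant $C$ with $|\partial^\alpha f|\leq C^{|\alpha|}\alpha!$ for all $\alpha\neq0$. Thus $\partial\Omega_2$ is analytic.

The outer component of $\partial\Omega_2$ has contact of infinite order with some $\tau\partial\Omega_1$ at one point. Both are compact, connected and analytic, so they coincide. Both $\Omega_2$ and $\tau\Omega_1$ lie on the bounded side of this hypersurface, so the inner normals agree.

(2) Here $\Omega_1$ is strictly convex. Following Birkhoff, consider an inscribed convex $k$-gon of maximal perimeter. It is a periodic billiard trajectory with transversal reflections. Its perimeter tends to the length of $\partial\Omega_1$ as $k\to\infty$, and by strict convexity the largest gap between its vertices tends to $0$.

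All trajectories starting close enough to this polygon follow it for $k$ reflections, and Theorem~\ref{thm:billiards}(b) applies to almost all of them. We thus obtain finite sets $D_k\subset\partial\Omega_1$, converging to $\partial\Omega_1$ in the Hausdorff distance, and isometries which map $D_k$ into $\partial\Omega_2$ and match the inner normals there. A subsequence of these isometries converges, and its limit $\tau$ is as required.

(3) Put $F_\tau:=\partial\Omega_2\cap\tau\partial\Omega_1$ for $\tau\in\T$. By Theorem~\ref{thm:billiards}(b), these closed sets cover almost all of $\partial\Omega_2$. Let $\tau\neq\tau'$. At almost every $y\in F_\tau\cap F_{\tau'}$ the three hypersurfaces have contact of infinite order, so $I(\tau^{-1}y)=\pm I(\tau'^{-1}y)$. By asymmetry $\tau^{-1}y=\tau'^{-1}y$, which confines $y$ to a hyperplane. Since $\partial\Omega_2$ has no infinitely flat point, $F_\tau\cap F_{\tau'}$ is null. Hence almost every $y\in\partial\Omega_2$ lies in $F_\tau$ for exactly one $\tau=\tau_y$.

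Call $(y,y')\in\partial\Omega_2\times\partial\Omega_2$ a \emph{chord} if the open segment between the two points lies in $\Omega_2$ and is transversal to the boundary at both ends. The chords form an open set, on which Liouville measure induces a measure with a positive density. By Theorem~\ref{thm:billiards}(b), $\tau_y=\tau_{y'}$ for almost every chord. So if $(y_0,y_0')$ is any chord, then $\tau_y$ is almost everywhere equal to one and the same constant near $y_0$ and near $y_0'$. By Sard's theorem, almost every inward direction at a given boundary point is the direction of a chord. Therefore $\tau_y$ is almost everywhere constant on each component of $\partial\Omega_2$.

On a component other than the outer one, take a point where the first coordinate is maximal. The inner normal there is $e_1$. A chord from this point in a direction close to $e_1$ ends on a component on which the maximum of the first coordinate is larger. After finitely many such steps we reach the outer component. So $\tau_y$ is almost everywhere equal to a single $\tau$, and $\partial\Omega_2\subset\tau\partial\Omega_1$ because $F_\tau$ is closed. The other sets $F_{\tau'}$ are null, so $\tau$ is the isometry attached to almost every trajectory in $\Omega_2$. In particular it matches inner normals.
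\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:summary}]
Part (a) follows from Proposition~\ref{prop:admissible}(a) and Theorem~\ref{thm:congruent}. For (b), dilate $\Omega_2$ so that $|\Omega_2|=|\Omega_1|$. This only rescales the eigenfunctions, the Robin coefficient and the constant in \eqref{eq:domination}. Now apply Proposition~\ref{prop:admissible}(b) and Theorem~\ref{thm:congruent}.
\end{proof}

\begin{remark}
\label{rem:limits}
The conclusion of Theorem~\ref{thm:billiards}(b) does not by itself imply congruence. The Penrose--Lifshits mushrooms are pairs of non-congruent smooth planar domains in which almost every trajectory of one is carried to a trajectory of the other, either by the identity or by a fixed reflection. Fulling and Kuchment \cite{fulling05} showed that such pairs are generically not isospectral. To remove conditions (1)--(3) from Theorem~\ref{thm:summary} one would have to treat all of them, and this needs information beyond the billiard flow.
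\end{remark}

\section{$L^p$-bounded operators intertwining Laplacians on closed manifolds}
\label{sec:manifolds}

We now take $M_1$ and $M_2$ to be closed manifolds. The first part of the following theorem does not require analyticity.

\begin{theorem}
\label{thm:manifolds}
Suppose that there is a $p$-admissible operator $U:\E_1\to\E_2$ for some $p\in(1,\infty)$ with $p\neq2$.
\begin{itemize}
\item[(a)] For every $x\in M_1$ there are $y\in M_2$ and a linear isometry $T_xM_1\to T_yM_2$ which preserves the curvature tensor and all its covariant derivatives. The same holds with $M_1$ and $M_2$ interchanged.
\item[(b)] If both metrics are real analytic, then the universal covers are isometric.
\item[(c)] If both metrics are real analytic, $M_1$ has negative sectional curvature and $U$ has shift $0$, then $M_1$ and $M_2$ have a common finite Riemannian cover.
\end{itemize}
\end{theorem}

\begin{proof}
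Statements (a) and (b) are symmetric in $M_1$ and $M_2$, and so is (c) once (b) is known. By Proposition~\ref{prop:admissible}(c) we may assume that $p<2$.

(a) By Theorem~\ref{thm:structure}, the sets $X_n$ cover almost all of $M_1$, and the sets $\tau_nX_n$ cover almost all of $M_2$. If $g_j$ is the metric of $M_j$, then $\tau_n^*g_2-g_1$ vanishes on $X_n$, and hence vanishes to infinite order at almost every point of $X_n$. This proves the assertion on dense subsets of $M_1$ and $M_2$. It extends to all points by compactness of the orthonormal frame bundles.

(b) Choose $n$ with $\mu'(G_n)>0$. By Lemma~\ref{lem:graphs}, $\tau_n$ is an isometry between open sets, and it lifts to the universal covers. An isometry between connected open subsets of complete, simply connected, analytic Riemannian manifolds extends to a global isometry \cite[Chapter~VI, Corollary~6.4]{kobayashi63}.

(c) 1. Identify the universal covers with one manifold $X$ by the isometry from (b), so that $M_j=\Gamma_j\backslash X$. Then $N:=(\Gamma_1\cap\Gamma_2)\backslash X$ is a connected Riemannian cover of both $M_1$ and $M_2$. We have to show that it has finite volume.

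The two coverings induce a map $\iota:SN\to Y$ which commutes with the flows, and whose image contains $G_n$. Let $S_0\subset SN$ be the set of vectors with a lift to $SX$ that is fixed by a non-trivial element of the countable group generated by $\Gamma_1$ and $\Gamma_2$. This is an invariant null set.

If $\iota(u)=\iota(u')$, then lifts of $u$ and $u'$ satisfy $\tilde u'=\gamma_1\tilde u=\gamma_2\tilde u$ with $\gamma_j\in\Gamma_j$. For $u\notin S_0$ this forces $\gamma_1=\gamma_2$, and so $u=u'$. Thus $\iota$ is injective off $S_0$, and $E\mapsto\mu'(\iota(E\setminus S_0))$ is a finite measure on $SN$. By Theorem~\ref{thm:structure} it is invariant and absolutely continuous. It is non-zero because $\mu'(G_n)>0$ and $\mu'(\iota S_0)=0$. Its density $f\geq0$ is therefore a non-zero, invariant, integrable function.

2. We conclude by Hopf's argument. Take $0\leq\theta\in C_c(SN)$ with $\int\theta f\dd L>0$. The forward and backward time averages of $\theta$ exist almost everywhere. Both agree almost everywhere with the orthogonal projection $\bar\theta$ of $\theta$ onto the invariant functions in $L^2(SN)$. As $\theta$ is uniformly continuous, the forward average is constant along stable manifolds and the backward average along unstable manifolds.

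These foliations are lifted from $SM_1$, and so are absolutely continuous \cite{brin95}. It follows that $\bar\theta$ is locally, and hence globally, almost everywhere constant. Since $f$ is invariant, $\int\bar\theta f\dd L=\int\theta f\dd L>0$. So $L^2(SN)$ contains a non-zero constant, and $N$ has finite volume.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:summary-manifolds}]
Part (a) follows from Proposition~\ref{prop:admissible}(a) and Theorem~\ref{thm:manifolds}(b) and (c). For (b), rescale the metric of $M_2$ so that the volumes agree, and apply Proposition~\ref{prop:admissible}(b) and Theorem~\ref{thm:manifolds}(b).
\end{proof}

\end{document}
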